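\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\gs}{g_{\Sp^{n-1}}}
\newcommand{\Ric}{\operatorname{Ric}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Optimal models with sign-changing curvature]{Optimal cosmological models with spatially constant sign-changing curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider all $(n+1)$-spacetimes whose freely falling comoving observers have complete restspaces of constant curvature $k(t)$. If $k$ is positive somewhere, we determine the slices that can occur in a globally hyperbolic spacetime: the set $\{k>0\}$ must be an interval, its slices may be any spherical space form, and all other slices are simply connected.

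We then find the least violation of the null energy condition that such a transition requires. Let $(n-1)\nu(t)$ be the supremum, on the slice $t$, of the negative part of the Ricci curvature in normalized null directions. If the topology changes at a zero $T$ of $k$ of order $m$, then $\limsup\,(t-T)^2\nu(t)\geq m/2$, with no assumption of symmetry or causality. For every admissible $k$ with $m<\infty$ and every space form, we construct a globally hyperbolic model attaining this bound. In dimension $3+1$, the same sharp bound governs spherically symmetric transitions between hyperbolic and flat slices.

\medskip
\noindent{\em MSC:} 83C15, 53C50, 83F05.

\noindent{\em Keywords:} cosmological models, spatial topology change, space forms, global hyperbolicity, null energy condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) spacetime, the proper times of the freely falling comoving observers define a universal time $t$, whose slices have constant curvature $k(t)$ of a fixed sign. S\'anchez \cite{Sa} showed that the constancy of the sign does not follow from the other properties, even under global hyperbolicity. In his \emph{open} models the slices pass from hyperbolic to flat. In his \emph{closed} ones, spheres turn into Euclidean and hyperbolic spaces, while the Cauchy hypersurfaces remain compact. The stress-energy tensor was deliberately left aside.

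Afterwards, \'Avalos \cite{Av} clarified the notions of isotropy involved, and Mars and Vera \cite{MV} characterized FLRW among the shear-free spacetimes of this kind. The most complete study known to us is by Garc\'{\i}a-Moreno, Janssen, Jim\'enez Cano, Mars, S\'anchez and Vera \cite{GJ}, announced in \cite{Sa2}. They analyze three spherically symmetric families, called $k(t)$-warped, $k(t)$-conformal and $k(t)$-radial, and find conditions on $k$ for each to be globally hyperbolic. Thus, the existence of closed models with Cauchy hypersurface $\Sp^n$ and rather general $k$ is due to \cite{Sa,GJ}.

Here we work with the whole class rather than with particular families. We ask which closed transitions exist, and how near a transition can come to satisfying the null energy condition (NEC). The failure of the NEC on the slice $t$ is measured by a number $\nu(t)\in[0,\infty]$, see \eqref{e_nu}. Our main result is that a topological transition at a zero $T$ of $k$ of order $m$ forces
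\begin{equation}\label{e_main}
\limsup_{t\to T}\,(t-T)^2\,\nu(t)\ \geq\ \frac m2
\end{equation}
on the side where $k>0$, and that every admissible history of slices with $m<\infty$ is realized by a globally hyperbolic model with equality in \eqref{e_main}. For comparison, the left-hand side is infinite for the basic closed models of \cite{Sa} and at least $m$ for the $k(t)$-conformal ones (Rem.~\ref{r_compare}).

The local input for \eqref{e_main} is a known combination of the Raychaudhuri and Gauss equations. Santiago, Schuster and Visser \cite{SSV} used it for warp drives with flat slices; see also Kinney \cite{Ki}. We are not aware of earlier bounds of the form \eqref{e_main}, or of models attaining them.

Section \ref{s2} defines the class and collects the local formulas.

Section \ref{s3} treats the open case, where slices have infinite volume and the expansion may be unbounded. In spherical symmetry, an average at infinity reduces the problem to two ordinary differential inequalities. They yield \eqref{e_main} when $m\geq 2(n-2)$, hence always for $n\leq 3$, and a smaller positive bound otherwise (Theorem~\ref{t_open}). This threshold is exact (Ex.~\ref{ex_radial}). Without symmetry, we exclude a sign change under boundedness assumptions (Prop.~\ref{p_open}).

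Section \ref{s4} treats the closed case, with no symmetry assumption. In \S\ref{s41} we obtain the restrictions on topology and energy. In \S\ref{s42} we construct the optimal models and state the main result (Theorem~\ref{t_main}). In \S\ref{s43} we characterize the families of Riemannian manifolds that are the restspaces of a globally hyperbolic spacetime with compact Cauchy hypersurfaces. This gives analytic models, and one whose Cauchy hypersurfaces admit no metric of constant curvature.

\section{Local description of the models}\label{s2}

\subsection{Slices and comoving observers}
Throughout, $n\geq 2$ and $I\subset\R$ is an open interval.

\begin{defi}
A \emph{model} is a spacetime $(M^{n+1},g)$ with a smooth surjection $t:M\to I$ such that $u:=-\nabla t$ is unit, timelike and future directed, and each \emph{slice} $\Sigma_s=\{t=s\}$ is connected, complete and of constant curvature $k(s)$. It is \emph{open} if $k\leq 0$ everywhere and \emph{closed} otherwise.
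\end{defi}

The function $k$ is smooth. The integral curves of $u$, or \emph{comoving observers}, are geodesics with proper time $t$. A \emph{slab} is a set $t^{-1}([t_1,t_2])$ with $[t_1,t_2]\subset I$.

Conversely, take a submersion $t:M\to I$, a Riemannian metric $g_t$ on $\ker dt$, and a vector field $u$ with $dt(u)=1$. Declaring $u$ unit, timelike and orthogonal to $\ker dt$ defines a Lorentzian metric $g_u$ with $\nabla t=-u$. Its causal curves, parametrized by $t$, are those with velocity
\begin{equation}\label{e_causal}
u+w,\qquad w\in\ker dt,\quad |w|\leq 1.
\end{equation}

\begin{lemma}\label{l_compact}
In any model:

(1) The exponential maps of the slices form a smooth map $\ker dt\to M$. For $D\subset M$ compact and $R>0$, the points at distance at most $R$ from $D$ within their own slice form a compact set.

(2) A slab on which $k>0$ is compact, and the flow of $u$ gives diffeomorphisms between its slices.
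\end{lemma}

\begin{proof}
The geodesic sprays of the slices form a smooth complete vector field on $\ker dt$, and the set in (1) is the image of a compact disc bundle. For (2), cover $[t_1,t_2]$ by the time intervals of finitely many compact arcs of comoving observers. As the slices have diameter at most $\pi/\sqrt{k}$, part (1) gives compactness. Hence integral curves of $u$ cross the whole slab.
\end{proof}

Let $S_k(r)$ solve $S''=-kS$, $S(0)=0$, $S'(0)=1$, and put $C_k=S_k'$. It is proved in \cite[Lem.~2.1 and proof of Thm.~3.1]{Sa} that $dr^2+S_k^2(r)\gs$, with $r=|x|$, is analytic in $(k,x)\in\R\times\R^n$. For a smooth field $u=\partial_t+b(t,r)\partial_r$ we obtain
\begin{equation}\label{e_sph}
g_u=-dt^2+(dr-b\,dt)^2+S_{k(t)}^2(r)\,\gs .
\end{equation}
An open model is \emph{spherically symmetric} if it is $I\times\R^n$ with a metric \eqref{e_sph}. The open models of \cite{Sa} have $b=0$. For $k\leq0$, the three families of \cite{GJ} also take this form, with $r$ the distance to the centre.

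We say that $k$ has \emph{order} $m\in\{1,2,\dots,\infty\}$ at a zero $T$ if its first non-vanishing derivative there is the $m$-th. Where $k\neq 0$ we write $a=|k|^{-1/2}$ and $h=a'/a$. If $m<\infty$, then
\begin{equation}\label{e_h}
h=\frac{c}{T-t}+O(1),\qquad h'=\frac{c}{(T-t)^2}+O(1),\qquad c:=\frac m2 .
\end{equation}

\subsection{The null energy deficit}
Define
\begin{equation}\label{e_nu}
\nu(t)=\frac1{n-1}\,\sup\big\{\max(0,-\Ric(u+e,u+e)):\ e\in T\Sigma_t,\ |e|=1\big\}.
\end{equation}
Under Einstein's equations with any cosmological constant, the NEC means $\nu\equiv 0$. Each of the weak, dominant and strong energy conditions implies it.

Let $K=\nabla u$ be the shape operator of the slices, $\theta$ its trace and $\sigma$ its trace-free part. For \eqref{e_sph}, writing $S=S_{k(t)}(r)$ and $C=C_{k(t)}(r)$, the radial and tangential eigenvalues of $K$ are
$$P=\partial_r b,\qquad H=u(S)/S .$$

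\begin{lemma}\label{l_ricci}
In any model,
\begin{equation}\label{e_trace}
u(\theta)+\frac{n}{n-1}|\sigma|^2\leq n(k+\nu).
\end{equation}
For the metric \eqref{e_sph}, put
\begin{equation}\label{e_E}
E_r=u(H)+H(H-P),\qquad E_\perp=\frac{u(P)+(n-2)u(H)+P(P-H)}{n-1}.
\end{equation}
If the unit vector $e$ makes an angle $\alpha$ with $\partial_r$, then
\begin{equation}\label{e_null}
-\frac{\Ric(u+e,u+e)}{n-1}=E_r\cos^2\alpha+E_\perp\sin^2\alpha-k+2\,\frac{u(C)}{S}\cos\alpha .
\end{equation}
In particular, $E_r\leq \nu+k$ and $E_\perp\leq\nu+k$.
\end{lemma}

The computation is in the Appendix. We also need a standard Riccati estimate, whose point is that it involves no initial values.

\begin{lemma}\label{l_riccati}
Let $y'\leq -py^2+f$ on $[t_1,t_2]$, with $p>0$ and $f\geq0$ continuous. Then, for $t_1<t<t_2$,
$$-\int_t^{t_2}f-\Big(\int_t^{t_2}p\Big)^{-1}\leq y(t)\leq \int_{t_1}^tf+\Big(\int_{t_1}^tp\Big)^{-1}.$$
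\end{lemma}

\begin{proof}
The function $z(s)=y(s)+\int_s^{t_2}f$ satisfies $z'\leq-py^2$. If $z(t)\geq0$, the lower bound holds. Otherwise $y\leq z<0$ on $[t,t_2]$, so $(1/z)'\geq p$ and $0>1/z(t_2)\geq 1/z(t)+\int_t^{t_2}p$, which gives it again. The upper bound follows by considering $-y(-s)$.
\end{proof}

\section{Open cosmological spacetimes}\label{s3}

We first average \eqref{e_E} far from the centre. No growth condition is imposed on $b$.

\begin{lemma}\label{l_average}
In a spherically symmetric open model, let $k<0$ and $\nu\leq f$ on an open interval $J$, with $f$ continuous. For each $[t_1,t_2]\subset J$ and $\varepsilon>0$ there are smooth functions $\xi,\eta$ on $[t_1,t_2]$ with $|\xi-h|\leq\varepsilon$ and
$$\eta'+\eta(\eta-h)\leq f+\varepsilon,\qquad \xi'+(n-2)\eta'+h(h-\eta)\leq(n-1)(f+\varepsilon).$$
\end{lemma}

\begin{proof}
Use the coordinates $(t,\chi)$, where $\chi=r/a$, and write $u=\partial_t+B\partial_\chi$. Then
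$$S=a\sinh\chi,\qquad P=h+B_\chi,\qquad H=h+B\coth\chi .$$
Substitution in \eqref{e_E} gives
\begin{align}
E_r={}&H_t-h\tanh\chi\,H_\chi+\tanh^2\!\chi\;H(H-h),\label{e_Er}\\
(n-1)E_\perp={}&P_t+(n-2)H_t+h(h-H)\label{e_Ep}\\
&+hB_\chi+\tfrac12(B^2)_{\chi\chi}+\tfrac{n-3}{2}\coth\chi\,(B^2)_\chi-\frac{(n-2)B^2}{\sinh^2\chi}.\notag
\end{align}
By Lemma \ref{l_ricci}, $E_r\leq f$ and $E_\perp\leq f$.

The first two terms of \eqref{e_Er} are the derivative of $H$ along the curves $S=\mathrm{const}$. Fix a compact subinterval of $J$ containing $[t_1,t_2]$ in its interior. Over it, the curves with large $S$ satisfy $\tanh^2\chi\geq1/2$. Along them $dH/dt\leq-H^2/4+A$, with $A$ independent of the curve. By Lemma \ref{l_riccati}, $H$ and hence $B$ are bounded on $[t_1,t_2]\times[\chi_0,\infty)$ for some $\chi_0$.

Take a smooth $\phi\geq0$ supported in $(1,2)$ with integral $1$, and put
$$\phi_R(\chi)=R^{-1}\phi(\chi/R),\qquad \xi=\int\phi_RP\,d\chi,\qquad\eta=\int\phi_RH\,d\chi .$$
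As $R\to\infty$, the $L^1$ norms of $\phi_R'$, $\phi_R''$, $(\phi_R\tanh\chi)'$, $(\phi_R\coth\chi)'$ and $\phi_R/\sinh^2\chi$ tend to $0$. Integrating by parts, it follows that the $\phi_R$-averages of $B_\chi$, of $\tanh\chi\,H_\chi$ and of the second line of \eqref{e_Ep} tend to $0$, uniformly on $[t_1,t_2]$. The factor $\tanh^2\chi$ in \eqref{e_Er} tends to $1$ uniformly on the support of $\phi_R$. Finally, $\int\phi_RH^2\geq\eta^2$. So the averages of \eqref{e_Er} and \eqref{e_Ep} give the result for large $R$.
\end{proof}

In an open model each zero of $k$ is a maximum, so its order is even or infinite.

\begin{thm}\label{t_open}
In a spherically symmetric open model, let $T\in I$ be an endpoint of a component $J$ of $\{k<0\}$, and let $m$ be the order of $k$ at $T$. Then
$$\limsup_{J\ni t\to T}\,(t-T)^2\nu(t)\ \geq\ \begin{cases}m/2&\text{if } m\geq2(n-2),\\[2pt] 4/(n-1)^2&\text{otherwise.}\end{cases}$$
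In particular, if the NEC holds, then either $k\equiv0$ or $k<0$ everywhere.
\end{thm}

\begin{proof}
As $\nu$ is unchanged by time reversal, assume $T=\sup J=0$. Suppose that the upper limit is finite, and let $\delta$ be any larger number. By Lemma \ref{l_average}, there is $t_1<0$ such that, for every $t_2\in(t_1,0)$, we have functions $\xi,\eta$ on $[t_1,t_2]$ with $|\xi-h|\leq1$ and
\begin{equation}\label{e_ode}
\eta'+\eta(\eta-h)\leq\frac{\delta}{t^2},\qquad \xi'+(n-2)\eta'+h(h-\eta)\leq\frac{(n-1)\delta}{t^2}.
\end{equation}

\emph{Case $m<\infty$.} Put $s=-\log|t|$, $s_i=-\log|t_i|$, and $x=|t|h$, $X=|t|\xi$, $y=|t|\eta$. With a dot for $d/ds$, \eqref{e_ode} becomes
\begin{equation}\label{e_log}
\begin{gathered}
\dot y+y(1+y-x)\leq\delta,\\
\dot X+X+(n-2)(\dot y+y)+x(x-y)\leq(n-1)\delta .
\end{gathered}
\end{equation}
By \eqref{e_h}, both $x$ and $X$ are $c+O(e^{-s})$, uniformly in $t_2$. The first inequality gives $\dot y\leq-y^2/2+A$ for a constant $A$. Lemma \ref{l_riccati} then bounds $|y|$ on $[s_1+1,s_2-1]$, independently of $s_2$.

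Average \eqref{e_log} over this interval. Let $s_2\to\infty$ along a sequence for which the mean of $y$ converges, say to $\bar y$. The means of $\dot y$ and $\dot X$ tend to $0$, and the mean of $y^2$ is at least the square of the mean of $y$. Therefore
\begin{equation}\label{e_alg}
\bar y(1+\bar y-c)\leq\delta,\qquad c(c+1)+(n-2-c)\bar y\leq(n-1)\delta .
\end{equation}

Suppose $c\geq n-2$. If $\bar y\geq c$, the first inequality gives $\delta\geq c$. If $\bar y\leq c$, the left side of the second is at least $c(c+1)+(n-2-c)c=(n-1)c$, and again $\delta\geq c$.

Suppose $1\leq c<n-2$. If $\bar y<0$, the first inequality gives $\bar y^2\leq\delta$; so $\bar y\geq-\sqrt\delta$ in any case. The second then yields $2\leq(n-1)\delta+(n-3)\sqrt\delta$, that is, $\sqrt\delta\geq2/(n-1)$.

\emph{Case $m=\infty$.} We must reach a contradiction. Fix $t_0\in(t_1,0)$ and take $\gamma>1$. Since $a(t)|t|^\gamma\to\infty$ as $t\to0$, this function attains its minimum on $[t_0,0)$ at some $t_*$. Thus
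\begin{equation}\label{e_star}
h(t_*)\geq\frac{\gamma}{|t_*|},\qquad \frac{a(t_*)}{a(t)}\leq\Big|\frac{t}{t_*}\Big|^\gamma\quad(t_*\leq t<0).
\end{equation}
Take $t_2>t_*$. By \eqref{e_ode}, $(\eta/a)'\leq-a(\eta/a)^2+\delta/(at^2)$. Lemma \ref{l_riccati} bounds $\eta(t_0)$ from above, independently of $t_2$ and $\gamma$. Together with \eqref{e_star} and $\int^0a=\infty$, it also gives
$$\eta(t_*)\geq-\frac{\delta}{(\gamma-1)|t_*|}-o(1)\qquad(t_2\to0).$$
The sum of the two inequalities \eqref{e_ode} is $(\xi+(n-1)\eta)'+(h-\eta)^2\leq n\delta/t^2$. Integrating from $t_0$ to $t_*$,
$$h(t_*)+(n-1)\eta(t_*)\leq A+n\delta/|t_*|,$$
with $A>0$ independent of $t_2$ and $\gamma$. Multiplying by $|t_*|$ and letting $t_2\to0$,
$$\gamma-\frac{(n-1)\delta}{\gamma-1}\leq A|t_0|+n\delta .$$
This is false for large $\gamma$.
\end{proof}

The value $m/2$ is attained in Theorem \ref{t_main}. The next example shows that the condition $m\geq2(n-2)$ cannot be weakened.

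\begin{example}\label{ex_radial}
Consider the $k(t)$-radial metric of \cite{GJ} with $k=-t^m$ and $m=2c$ even:
$$g=-dt^2+\frac{dS^2}{1+t^mS^2}+S^2\gs .$$
Causal curves satisfy $|dS/dt|\leq1+|t|^cS$, so all slices are Cauchy. Put $q=t^mS^2/(1+t^mS^2)$, which ranges over $[0,1)$ for each $t\neq0$. Then $H=0$ and $P=-cq/t$, whence
$$E_r=0,\qquad (n-1)t^2E_\perp=cq+c^2q(3q-2),\qquad |u(C)/S|\leq c|t|^{c-1}.$$
By \eqref{e_null}, $t^2\nu\to c(c+1)/(n-1)$. This is less than $m/2$ exactly when $m<2(n-2)$.
\end{example}

Without symmetry, we need some control at spatial infinity.

\begin{prop}\label{p_open}
Consider an open model with $\nu$ locally bounded. Assume either that
\begin{itemize}
\item[(a)] $\theta$ is bounded on each slab, or that
\item[(b)] all slices are Cauchy and $\Ric(u,u)$ is bounded below on each slab.
\end{itemize}
Then $k\equiv0$ or $k<0$ everywhere.
\end{prop}

\begin{proof}
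Under (b), Raychaudhuri's equation gives $u(\theta)\leq-\theta^2/n+A$ on each slab, and all comoving observers are defined on $I$. By Lemma \ref{l_riccati}, (a) holds.

Assume (a). Take $[t_1,t_2]$ on which some comoving observer $\gamma$ is defined. Integrating \eqref{e_trace} bounds $\int|\sigma|^2dt$ uniformly over all comoving arcs in this slab. Hence $\int|K|\,dt\leq\Lambda$ for a constant $\Lambda$, and the flow of $u$ changes lengths by factors in $[e^{-\Lambda},e^\Lambda]$.

Join any point of $\Sigma_{t_1}$ to $\gamma(t_1)$ by a path, of length $L$ say. As long as the whole path can be flowed, it stays within distance $e^\Lambda L$ of $\gamma$, hence in a compact set by Lemma \ref{l_compact}. So it can be flowed up to $t_2$.

We obtain a local diffeomorphism $\Sigma_{t_1}\to\Sigma_{t_2}$ with bounded distortion. By completeness it is a covering, so the universal covers are bi-Lipschitz equivalent. Volume growth is polynomial in $\R^n$ and exponential in $\Hy^n$. Thus $k(t_1)$ and $k(t_2)$ have the same sign, and the sign of $k$ is locally constant.
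\end{proof}

The bound on $\Ric(u,u)$ in (b) follows from the strong energy condition with any cosmological constant. By \eqref{e_sum}, it also holds when $\nu$ is locally bounded and the comoving energy density is bounded above on slabs.

\section{Closed cosmological spacetimes}\label{s4}

\subsection{Restrictions on topology and energy}\label{s41}

\begin{thm}\label{t_top}
In a globally hyperbolic closed model, $J=\{k>0\}$ is an interval. The slices with $t\in J$ are Cauchy and homothetic to one spherical space form $\Sp^n/\Gamma$. Every other slice is simply connected, hence a Euclidean or hyperbolic space.
\end{thm}

\begin{proof}
Let $t_0\in J$ and $\Sigma=\Sigma_{t_0}$, which is compact. We recall why it is Cauchy. The set $J^+(\Sigma)\cup J^-(\Sigma)$ is closed by global hyperbolicity. As $\Sigma$ is a spacelike hypersurface, this set equals $I^+(\Sigma)\cup\Sigma\cup I^-(\Sigma)$ and is open. So it is $M$, and $J^+(\Sigma)=\{t\geq t_0\}$. A past inextendible causal curve from $q\in J^+(\Sigma)$ leaves the compact set $J^-(q)\cap J^+(\Sigma)$, and therefore meets $\Sigma$. The same holds with time reversed.

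If $t_0<t_1$ lie in $J$, every comoving observer meets both slices. The flow then identifies each intermediate slice with $\Sigma$. That slice has compact universal cover, so its curvature is positive. Thus $J$ is an interval. Its slices are homothetic by de Rham's theorem that diffeomorphic spherical space forms of curvature $1$ are isometric \cite{dR}.

Now let $t_1\notin J$, say $t_1>t_0$. Take a smooth loop in $\Sigma_{t_1}$, and let $\ell:[0,1]\to\Sigma_{t_1}$ traverse it $|\Gamma|$ times. Since $\Sigma$ is Cauchy, the flow carries $\ell$ to loops $\ell_s$ in $\Sigma_s$ for all $s\in[t_0,t_1]$. Their speeds are bounded by some $L$. Let $Z$ be the set of those $s$ for which $\ell_s$ is contractible in $\Sigma_s$. It contains $J\cap[t_0,t_1]$. It is open, because a compact disc can be flowed for a short time.

To see that $Z$ is closed, let $Z\ni s_j\to s\notin J$. For large $j$ we have $k(s_j)L^2\leq1$. The lift of $\ell_{s_j}$ to the universal cover is then a loop in a ball of radius $L$ about its base point, on which the differential of $\exp^{-1}$ has norm at most $2$. So $\ell_{s_j}=\exp\circ\,\zeta_j$, where $\zeta_j$ is a $2L$-Lipschitz loop based at $0$ in $T_{\ell_{s_j}(0)}\Sigma_{s_j}$. By Arzel\`a-Ascoli and Lemma \ref{l_compact}, $\ell_s=\exp\circ\,\zeta$ for a loop $\zeta$ in $T_{\ell_s(0)}\Sigma_s$. Hence $s\in Z$.

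Consequently $t_1\in Z$, and every element of $\pi_1(\Sigma_{t_1})$ has finite order. A complete manifold of non-positive curvature has torsion-free fundamental group, so this group is trivial.
\end{proof}

The next result does not need global hyperbolicity.

\begin{thm}\label{t_closed}
In any model, let $T\in I$ be an endpoint of a component $J$ of $\{k>0\}$, and let $m\leq\infty$ be the order of $k$ at $T$. Then
$$\limsup_{J\ni t\to T}\,(t-T)^2\nu(t)\geq m/2 .$$
In particular, a closed model satisfying the NEC has $k>0$ everywhere.
\end{thm}

\begin{proof}
Assume $T=\sup J$, and suppose that $\nu\leq\delta/(T-t)^2$ on some $[t_0,T)\subset J$. By Lemma \ref{l_compact}, the flow gives diffeomorphisms $\Sigma_{t_0}\to\Sigma_t$ for $t\in[t_0,T)$. The logarithm of the Jacobian is $\int_{t_0}^t\theta$, taken along the observers. By \eqref{e_trace}, it is at most
$$(t-t_0)\max_{\Sigma_{t_0}}\theta+n\int_{t_0}^t(t-s)\Big(k(s)+\frac{\delta}{(T-s)^2}\Big)ds\ \leq\ A+n\delta\log\frac1{T-t},$$
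for a constant $A$. The two slices have the same fundamental group, so the ratio of their volumes is $(k(t_0)/k(t))^{n/2}$. Hence $k(t)\geq A'(T-t)^{2\delta}$ with $A'>0$, which means $m\leq2\delta$.
\end{proof}

\subsection{Optimal models}\label{s42}
To attain the bound just proved, no observer may expand appreciably faster than the average. However, the observers that reach the slice $T$ must have bounded expansion. We reconcile these demands with a logarithmic cutoff, placed far from the centre but well inside the curvature radius. As in \cite{Sa}, the resulting region is attached to an open model.

\begin{prop}\label{p_build}
Let $(N,g_N)$ be a complete connected $n$-manifold of constant curvature $\kappa\in\{1,0,-1\}$. Let $J\subset I$ be a non-empty open interval, and let $a:J\to(0,\infty)$ be smooth and tend to $\infty$ at each endpoint of $J$ lying in $I$. Let $k:I\to\R$ be smooth, with $k=\kappa/a^2$ on $J$ and $k\leq0$ elsewhere. Then there is a globally hyperbolic model with curvature $k$ such that:
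\begin{enumerate}
\item for $t\in J$, the slice is Cauchy and isometric to $(N,a(t)^2g_N)$;
\item for $t\notin J$, the slice is simply connected;
\item if $\kappa\neq0$ and $k$ has order $m<\infty$ at an endpoint $T\in I$ of $J$, then $(t-T)^2\nu(t)\to m/2$ as $J\ni t\to T$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The manifold.} Fix $p\in N$ and identify $T_pN$ with $\R^n$. Take $\iota\in(0,1)$ smaller than the injectivity radius at $p$. The set
$$U=\{(t,x)\in I\times\R^n:\ t\notin J\ \text{ or }\ |x|<\iota\,a(t)\}$$
is open, because $a$ diverges at the endpoints. Give its slices the metrics $dr^2+S^2_{k(t)}(r)\gs$, and give those of $J\times N$ the metrics $a^2g_N$. Glue the two pieces by
$$(t,x)\mapsto\big(t,\exp_p(x/a(t))\big),\qquad t\in J,$$
which is an open embedding and is isometric on slices. The resulting manifold $M$ is Hausdorff, since two points either have different $t$ or lie in a common piece. Its slices are isometric to those in (1) and (2).

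\emph{The observers.} Put $h=a'/a$, and choose smooth functions as follows:
\begin{itemize}
\item $\lambda:I\to\R$ is arbitrary;
\item $\psi:\R\to[0,1]$ equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$;
\item $\mu:J\to[0,1]$ equals $1$ near each endpoint of $J$ lying in $I$, and is supported in $\{a>\iota^{-3}\}$.
\end{itemize}
On $U$, define $u=\partial_t+\beta\,r\partial_r$, where $\beta=\lambda$ for $t\notin J$ and
\begin{equation}\label{e_beta}
\beta=\lambda+(h-\lambda)\Big(1-\mu+\mu\,\psi\Big(\frac{\log r}{\log a}\Big)\Big)\qquad\text{for }t\in J.
\end{equation}
Near an endpoint of $J$ we have $\beta=\lambda$ on $r\leq a^{1/3}$, so $u$ is smooth on $U$. Over $J$, we have $\beta=h$ outside the set $\{t\in\operatorname{supp}\mu,\ r\leq a^{2/3}\}$, which lies in $U$ and is closed in $J\times N$. Where $\beta=h$, the field $u$ is the product field $\partial_t$ of $J\times N$. Thus $u$ extends smoothly to $M$, and we take $g=g_u$.

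\emph{Global hyperbolicity.} Fix $t_0\in J$ and an inextendible causal curve, parametrized by $t\in(t_1,t_2)$. Suppose $t_1\geq t_0$. If $t_1\in J$, then by \eqref{e_causal} the curve has bounded $g_N$-speed near $t_1$, so it has an endpoint. If $t_1\notin J$, the curve lies in $[t_1,t_2)\times\R^n$ and satisfies $|dr/dt|\leq1+|\lambda|r$. As $t\searrow t_1$ it stays in a compact set, where \eqref{e_causal} bounds its speed, so again it has an endpoint. Both cases are absurd. Hence $t_1<t_0$, and likewise $t_2>t_0$. So $\Sigma_{t_0}$ is Cauchy.

\emph{The rate.} By time reversal, assume $T=\sup J$, and take $t$ so close to $T$ that $\mu=1$. Outside $\{r\leq a^{2/3}\}$ the metric is $-dt^2+a^2g_N$, for which
\begin{equation}\label{e_outer}
-\Ric(u+e,u+e)=(n-1)(h'-k).
\end{equation}
On $0<r\leq a^{2/3}$, put
$$L=\log a,\qquad z=\frac{\log r}{L},\qquad\chi=\frac ra,\qquad\omega(\chi)=1-\frac{\chi C_\kappa(\chi)}{S_\kappa(\chi)}.$$
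The estimates below are uniform in this region as $t\to T$. We have $L\to\infty$ and $\chi\leq a^{-1/3}\to0$. Both $\omega$ and $\chi\omega'$ are $O(\chi^2)$. By \eqref{e_h}, $h\to\infty$, $h'=O(h^2)$ and $\beta=O(h)$. Moreover,
$$u(L)=h,\qquad u(z)=\frac{\beta-zh}{L},\qquad u(\chi)=(\beta-h)\chi .$$
As $\psi'$ is supported in $[\frac13,\frac23]$, both $u(\psi(z))$ and $u(\psi'(z))$ are $O(h/L)$. Hence $u(\beta)=h'\psi(z)+o(h^2)$. From $b=\beta r$ and $S=aS_\kappa(\chi)$,
$$P=\beta+\frac{(h-\lambda)\psi'(z)}{L},\qquad H=\beta+(h-\beta)\,\omega(\chi).$$
Thus $P-\beta$ and $H-\beta$ are $o(h)$, and their derivatives along $u$ are $o(h^2)$. Also, $u(C)/S=-\kappa\,u(\chi)/a=o(h)$. Now \eqref{e_E} and \eqref{e_null} give
$$-\Ric(u+e,u+e)=(n-1)\,h'\psi(z)+o(h^2).$$
Since $0\leq\psi\leq1$, this and \eqref{e_outer} yield $\nu=h'+o(h^2)$. Assertion (3) follows from \eqref{e_h}.
\end{proof}

\begin{thm}\label{t_main}
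Let $k:I\to\R$ be smooth.

(1) Suppose that $J=\{k>0\}$ is non-empty, and let $N=\Sp^n/\Gamma$ be any spherical space form. A globally hyperbolic model with curvature $k$ and a slice homothetic to $N$ exists if and only if $J$ is an interval. The pair $(k,N)$ determines every slice up to isometry.

(2) In that case, the model can be chosen so that
\begin{equation}\label{e_opt}
\lim_{J\ni t\to T}\,(t-T)^2\nu(t)=m/2
\end{equation}
at each endpoint $T\in I$ of $J$ where $k$ has finite order $m$. No model with curvature $k$ has a smaller upper limit. At the same time, given any open neighborhood $O$ of the boundary of $\{k=0\}$, the metric can be taken to be FLRW near each time outside $O$.

(3) Suppose that $k\leq0$, and let $J$ be a component of $\{k<0\}$. Then some globally hyperbolic, spherically symmetric model with curvature $k$ satisfies \eqref{e_opt} at each such endpoint of $J$. If $m\geq2(n-2)$, no spherically symmetric model with curvature $k$ has a smaller upper limit.
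\end{thm}

\begin{proof}
Part (1) follows from Theorem \ref{t_top} and Prop.~\ref{p_build} with $a=k^{-1/2}$. That proposition and Theorem \ref{t_closed} give the first two assertions of (2).

For the third, take $\operatorname{supp}\mu\subset O$. Take $\lambda=-k'/(2k)$ on a neighborhood of $\{k<0\}\setminus O$, a set which is closed in $I$. Where $\mu=0$, the metric is $-dt^2+a^2g_N$. Near a time outside $J\cup O$, we have $u=\partial_t+\lambda r\partial_r$, and $k\exp(2\int\lambda)$ is constant. So the metric is FLRW there, with scale factor $\exp\int\lambda$.

For (3), apply Prop.~\ref{p_build} with $N=\Hy^n$. Then $\exp_p$ is a diffeomorphism, so $M=I\times\R^n$ and the metric has the form \eqref{e_sph}. Optimality is Theorem \ref{t_open}.
\end{proof}

\begin{rem}\label{r_compare}
(1) The basic closed models of \cite{Sa} have $k=0$ for $t\geq0$, so $m=\infty$ and $t^2\nu$ is unbounded. In the $k(t)$-conformal model $-dt^2+4|dx|^2/(1+k(t)|x|^2)^2$, the expansion at the antipode $|x|=\infty$ is $\theta=-nk'/k$. There \eqref{e_trace} gives $\liminf\,(t-T)^2\nu\geq m$, twice the optimal value. An additional smooth positive scale factor does not affect this.

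(2) Completeness of the slices is essential in Theorems \ref{t_open} and \ref{t_closed}. Take \eqref{e_sph} on $\{1<t<3,\ r<1\}$ with $b=2r/(nt)$ and $k=\varepsilon k_0(t)$, for any smooth $k_0:\R\to\R$. For $\varepsilon=0$ this is a relatively compact piece of a flat dust FLRW spacetime, where the NEC holds strictly. So the NEC holds for small $\varepsilon$.
\end{rem}

\subsection{Further transitions}\label{s43}
Prop.~\ref{p_build} also turns any compact flat or hyperbolic manifold into $\R^n$. In fact, when the Cauchy hypersurfaces are compact, the metrics of the slices never obstruct global hyperbolicity.

\begin{prop}\label{p_general}
Let $t:M\to I$ be a submersion of a connected manifold, and let $g_t$ be any Riemannian metric on $\ker dt$. The following are equivalent:
\begin{itemize}
\item[(i)] some $g_u$ is globally hyperbolic with compact Cauchy hypersurfaces;
\item[(ii)] there is a smooth proper $F:M\to\R$ such that $dF+s\,dt$ vanishes nowhere, for every $s\geq0$.
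\end{itemize}
If they hold and $M,t,g_t$ are real analytic, then $g_u$ can be taken analytic.
\end{prop}

\begin{proof}
Assume (i). By \cite{BS}, $M$ is a product $\R\times\Sigma$, with $\Sigma$ a Cauchy hypersurface, such that the projection $F$ onto $\R$ has past directed timelike gradient. As $\Sigma$ is compact and $\nabla t$ is also past directed timelike, $F$ satisfies (ii).

Assume (ii), and consider the conditions
\begin{equation}\label{e_convex}
dt(u)=1,\qquad dF(u)>\big|dF|_{\ker dt}\big| .
\end{equation}
They can be met at each point. If $dF|_{\ker dt}\neq0$, add to any $u$ with $dt(u)=1$ a large multiple of the gradient of $F$ in the slice. Otherwise $dF$ is a positive multiple of $dt$, and any such $u$ serves. The inequality is open and the conditions are convex, so a partition of unity gives a global $u$. In the analytic case, approximate $u$ by an analytic field in the fine $C^0$ topology \cite[Ch.~2, \S5]{Hi} and normalize it.

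By \eqref{e_causal} and \eqref{e_convex}, $F$ increases strictly along future causal curves. The spacetime is stably causal, so an inextendible causal curve leaves every compact set in both directions. As $F$ is proper, it takes every real value along such a curve. Its levels are therefore compact Cauchy hypersurfaces.
\end{proof}

If $k$ is analytic, so are the manifold and slice metrics used for Theorem \ref{t_main}(1). Hence the spacetime in that part can be taken analytic.

\begin{example}
The function $k=-t^2$, the basic open example of \cite{Sa}, also occurs with compact Cauchy hypersurfaces that admit no metric of constant curvature.

Let $N$ be a complete hyperbolic $3$-manifold of finite volume with a single torus cusp, such as the figure-eight knot complement. Write the cusp as $(0,\infty)\times\mathbb T^2$, with metric $dy^2+e^{-2y}g_{\mathbb T}$. Choosing it small enough, extend $y$ smoothly to $N$ with $y\leq0$ on the compact complement of the cusp. Let $I=(-1,1)$, and consider two pieces with their slice metrics:
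\begin{align*}
&(I\setminus\{0\})\times N,&&g_t=t^{-2}g_N;\\
&\{(t,x)\in I\times\R:\ t=0\text{ or }tx<-\log|t|\}\times\mathbb T^2,&&g_t=dx^2+e^{2tx}g_{\mathbb T}.
\end{align*}
Glue them along the cusp by $y=-\log|t|-tx$, which is isometric on slices. The result $M$ is Hausdorff, as in Prop.~\ref{p_build}. Its slices are complete, non-compact and of curvature $-t^2$. Put
$$F=\operatorname{artanh}t-x=\operatorname{artanh}t+\frac{y+\log|t|}{t}.$$
The restriction of $F$ to a slice has critical points only where $y\leq0$. There,
$$\partial_tF=\frac1{1-t^2}+\frac{1-y-\log|t|}{t^2}>0 .$$
To check properness, take a sequence with $F$ bounded. As $y$ is bounded below, $t$ stays away from $\pm1$, so we may assume $t\to t_*\in I$. If $t_*\neq0$, then $y$ is bounded. If $t_*=0$, the sequence eventually lies in the second piece, with $x$ bounded. Either way a subsequence converges.

Thus Prop.~\ref{p_general} applies. By van Kampen's theorem, $M$ and its Cauchy hypersurfaces have fundamental group $\pi_1N*_{\mathbb Z^2}\pi_1N$. This group contains both $\mathbb Z^2$ and a non-abelian free group, which is impossible for a compact space form.
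\end{example}

We end with a comparison to older work. Geroch's splitting theorem \cite{Ge} fixes the topology of Cauchy hypersurfaces. As stressed in \cite{Sa,GJ}, it does not prevent these transitions, because the slices cease to be Cauchy. Krasi\'nski \cite{Kr} found foliations of de Sitter spacetime whose constant curvature changes sign, although the NEC holds there. Their normal observers are accelerated. Theorem \ref{t_closed} shows that they could not be freely falling, so it is the free fall of the comoving observers that makes a topological transition costly.

\section{Conclusions}

The slices of globally hyperbolic closed models are classified by a spherical space form and a smooth function $k$ whose positivity set is an interval. Every topological transition of this kind violates the NEC, and hence the weak, dominant and strong energy conditions, by an unbounded amount. At a zero of order $m$, the least possible rate is $\nu\sim\frac m2(t-T)^{-2}$. It is attained by explicit models that are FLRW except near the instants of sign change. In particular, within General Relativity with classical matter, a finite spherical universe of freely falling comoving observers cannot become an infinite flat one through slices of constant curvature.

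For spherically symmetric open models in dimension $3+1$, the optimal rate is the same. Two questions remain. We have not determined the best constant when $m<2(n-2)$, which requires $n\geq4$. We also do not know whether the NEC alone excludes a sign change in an open model with neither spherical symmetry nor the bounds of Prop.~\ref{p_open}.

\section*{Appendix: the Ricci tensor in null directions}

We prove Lemma \ref{l_ricci}. Since $u$ is a unit geodesic normal field, the Riccati and Gauss equations give, for $V,W$ tangent to a slice,
\begin{equation}\label{e_ric}
\begin{aligned}
\Ric(u,u)&=-u(\theta)-|K|^2,\\
\Ric(V,W)&=(n-1)k\,g(V,W)+g\big((\nabla_uK+\theta K)V,W\big).
\end{aligned}
\end{equation}
Let $e_1,\dots,e_n$ be an orthonormal basis of the slice, and let $G$ be the Einstein tensor. Using $|K|^2=|\sigma|^2+\theta^2/n$,
\begin{equation}\label{e_sum}
\begin{aligned}
\frac12\sum_{i,\pm}\Ric(u\pm e_i,u\pm e_i)&=(n-1)\Ric(u,u)+2G(u,u)\\
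&=(n-1)\big(nk-u(\theta)\big)-n|\sigma|^2 .
\end{aligned}
\end{equation}
The left side is at least $-n(n-1)\nu$, which is \eqref{e_trace}.

For \eqref{e_sph}, the radial and tangential eigenspaces of $K$ are parallel along $u$. We have $\theta=P+(n-1)H$ and $|K|^2=P^2+(n-1)H^2$. For a unit vector $e_\perp$ tangent to the spheres, \eqref{e_ric} yields
\begin{align*}
\Ric(u,u)+\Ric(\partial_r,\partial_r)&=(n-1)(k-E_r),\\
\Ric(u,u)+\Ric(e_\perp,e_\perp)&=(n-1)(k-E_\perp).
\end{align*}
The metric is a warped product with fiber $\Sp^{n-1}$ and warping function $S$. By \cite[Cor.~7.43]{O} and $\nabla_u\partial_r=0$, we have $\Ric(u,e_\perp)=\Ric(\partial_r,e_\perp)=0$ and
$$\Ric(u,\partial_r)=-\frac{n-1}{S}\operatorname{Hess}S(u,\partial_r)=-(n-1)\frac{u(C)}S .$$
This proves \eqref{e_null}. The bound on $E_\perp$ is the case $\alpha=\pi/2$, and the bound on $E_r$ is the average of the cases $\alpha=0$ and $\alpha=\pi$.

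\end{document}
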